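\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\p{\partial}
\def\K{\mathcal K}
\def\one{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\title[Inverse problems for kinetic Fokker--Planck equations]{Local data inverse problems for kinetic Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the kinetic Fokker--Planck equation in a domain with absorbing walls, in dimension at least two. We show that sources and observations confined to any nonempty open subset of phase space determine a time-dependent semilinear term everywhere, for every connected domain. For the linear equation, we show that measurements over any open set of positions determine a Lipschitz force and a bounded absorption rate in the whole region visible from that set, and hence everywhere in a convex domain. The proofs combine (i) a Holmgren type theorem for products of solutions of degenerate parabolic equations with analytic coefficients, which carries information in the velocity variables, and (ii) the short time asymptotics of fast Langevin trajectories that turn around and return to the observer, which carry it across the characteristic surfaces in the position variables.
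\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, $T>0$, and let $\Omega\subset\R^d$ be a connected open set, possibly unbounded and with no boundary regularity. For an open set $U\subset\Omega$ we write $M_U=(0,T)\times U\times\R^d$, and we put $M=M_\Omega$. Fix a friction constant $\gamma\geq0$ and let
$$Pu=\p_tu+v\cdot\nabla_xu-\dive_v(\nabla_vu+\gamma vu)$$
be the kinetic Fokker--Planck operator on $M$. All coefficients in this paper are real. Let $a(t,x,v,\mu)$ be a function with the following property.
\begin{itemize}
\item[{\bf(H)}] The map $\R\ni\mu\mapsto a(\cdot,\mu)\in L^\infty(M)$ is real analytic and vanishes, together with its first derivative, at $\mu=0$.
\end{itemize}
Our first equation is
\begin{equation}\label{semi}
\begin{cases}
Pu+a(t,x,v,u)=f&\text{on }M,\\
u=0&\text{on }\Sigma_-,\\
u|_{t=0}=0&\text{on }\Omega\times\R^d.
\end{cases}
\end{equation}
Here $\Sigma_-$ is the part of the lateral boundary where $v$ points into $\Omega$, so the wall absorbs particles and emits none. In Section~\ref{sec_prelim} we give this condition a meaning for arbitrary $\Omega$, and we show that each small $f\in L^\infty(M)$ produces a unique small solution $u\in L^\infty(M)$. Given a nonempty open set $\omega\subset\Omega\times\R^d$, the local source-to-solution map is
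$$\mathcal N_a^\omega(f)=u|_{(0,T)\times\omega},\qquad f\in C_c^\infty((0,T)\times\omega)\text{ small}.$$
\begin{itemize}
\item[{\bf(IP1)}] Does $\mathcal N_a^\omega$ determine $a$, however small the set $\omega$ may be?
\end{itemize}
The operator $P$ goes back to Kolmogorov \cite{Kol} and Kramers \cite{Kra}. It governs the phase space density of particles subject to friction and thermal noise, and $a$ describes their creation and removal. In (IP1) the experimenter can inject and count particles only in a small region and only in a narrow range of velocities.

Inverse problems for kinetic equations have been studied mainly when collisions are modelled by an integral operator. See \cite{CS,Bal} for linear transport, \cite{LUZ} for semilinear transport, and \cite{BKLL} for the Boltzmann equation with local measurements. Those results make use of the particles that travel without colliding. The operator $P$ is hypoelliptic \cite{H67}, and its solutions have no such ballistic part; see \cite{CLW} for the behaviour of inverse transport in the Fokker--Planck limit. For semilinear elliptic equations, uniqueness from an arbitrary piece of the boundary was obtained in \cite{KU,LLLS}. For semilinear heat equations it was proved by Feizmohammadi, Kian and Uhlmann \cite{FKU}, which is the closest earlier work. We know of no previous result on (IP1). We answer it as follows.

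\begin{theorem}\label{thm_semi}
Let $\Omega\subset\R^d$, $d\geq2$, be a connected open set and let $\omega\subset\Omega\times\R^d$ be open and nonempty. If $a_1$ and $a_2$ satisfy \textup{(H)}, then
$$\mathcal N^\omega_{a_1}=\mathcal N^\omega_{a_2}\implies a_1=a_2.$$
\end{theorem}

The dependence of $a_j$ on $(t,x,v)$ is only bounded and measurable, and nothing is assumed to be known near $\omega$, near the wall, or near $t=0,T$.

We turn to the linear equation with a force $F(t,x)$ and an absorption rate $q(t,x,v)$,
\begin{equation}\label{lin}
\begin{cases}
Pu+F\cdot\nabla_vu+qu=f&\text{on }M,\\
u=0&\text{on }\Sigma_-,\\
u|_{t=0}=0&\text{on }\Omega\times\R^d.
\end{cases}
\end{equation}
For a nonempty open set $U\subset\Omega$, let $\Lambda^U_{F,q}f=u|_{M_U}$, where $f\in C_c^\infty(M_U)$.
\begin{itemize}
\item[{\bf(IP2)}] Does $\Lambda^U_{F,q}$ determine $F$ and $q$ away from $U$?
\end{itemize}
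For nondegenerate diffusions, Albeverio and Marinelli \cite{AM} recovered a gradient drift from transition probabilities observed outside the unknown region, by reducing their short time limit to the X-ray transform. Such a reduction needs observers on both sides of the unknown region. For \eqref{lin} we show that one side is enough. Let
$$U^*=\{x\in\Omega:\ [x_0,x]\subset\Omega\text{ for some }x_0\in U\}$$
be the open set of points visible from $U$. Let $\mathcal Q$ be the space of functions on $M$ of the form
\begin{equation}\label{classQ}
q=q_\infty(t,x)+q_0(t,x,v),\qquad q_\infty\in L^\infty,\quad e^{\epsilon|v|}q_0\in L^\infty\ \text{ for some }\epsilon>0.
\end{equation}

\begin{theorem}\label{thm_lin}
Let $\Omega\subset\R^d$, $d\geq2$, be a connected open set and let $U\subset\Omega$ be open and nonempty. Let $F_1,F_2:[0,T]\times\R^d\to\R^d$ be bounded and Lipschitz, and let $q_1,q_2\in L^\infty(M)$ with $q_1-q_2\in\mathcal Q$. Then
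$$\Lambda^U_{F_1,q_1}=\Lambda^U_{F_2,q_2}\implies F_1=F_2\ \text{ and }\ q_1=q_2\ \text{ on }M_{U^*}.$$
In particular, the coefficients agree on all of $M$ if $\Omega$ is convex, or star-shaped with respect to a point of $U$.
\end{theorem}

Theorem~\ref{thm_lin} uses all velocities over $U$, and it leaves (IP2) open outside $U^*$. Both restrictions can be removed for the linearized problem, and this is what Theorem~\ref{thm_semi} requires. Let $G$ be the solution operator of \eqref{lin} with $F=0$ and $q=0$, and let $G^t$ be its transpose, which solves the adjoint problem. The derivative of the solution operator with respect to the absorption rate, at zero and in the direction $q$, is $-GqG$.
\begin{itemize}
\item[{\bf(IP3)}] Is $q$ determined by $GqG$, with inputs and outputs restricted to $(0,T)\times\omega$?
\end{itemize}
This asks whether products of solutions are complete, a question that originates with Calder\'on \cite{Cal}. With local data it was settled for the Laplacian in \cite{DKSU}, for analytic elliptic backgrounds in \cite{SU,BLU}, and for the heat operator, with $q$ known near $t=0,T$, in \cite{FKU}. The recent preprint \cite{OAI} treats the nonlinear anisotropic Calder\'on problem with data on one boundary patch. In all of these works the operator is elliptic in the space variables. Our result for $P$ is the following.

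\begin{theorem}\label{thm_density}
Let $\Omega$ and $\omega$ be as in Theorem~\ref{thm_semi}, and let $q\in\mathcal Q$. If
\begin{equation}\label{orth}
\int_Mq\,(Gf)\,(G^tg)\,dt\,dx\,dv=0\qquad\text{for all }f,g\in C_c^\infty((0,T)\times\omega),
\end{equation}
then $q=0$ on $M$.
\end{theorem}

The proof has two stages. The first is a local theorem, Theorem~\ref{thm_loc}, valid for any degenerate parabolic operator with analytic coefficients. It says that the set on which \eqref{orth} holds can be enlarged across any noncharacteristic hypersurface. Its proof uses a technique of \cite{FKU}: forward and backward quasimodes of the form $e^{\pm\tau^2t-\tau\phi}$, with a common real phase and exponentially small errors, are paired against $q$, the pairing is written as a Laplace transform, and the Phragm\'en--Lindel\"of principle is applied. In \cite{FKU} the phase is the distance to a point, the variables separate, and one arrives at a scalar Volterra equation. There is no such separation for $P$. We use a family of phases that depend on all the variables, time included, and we take $\tau^2$ imaginary. The outcome is a Radon transform with an analytic weight in one more dimension, to which a support theorem of Boman--Quinto type \cite{BQ,MST} applies. No remainder terms and no Runge approximation are needed.

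Every hypersurface $\{\psi(t,x)=0\}$ is characteristic for $P$, so the first stage gains all velocities but no new positions. In the second stage we use the large velocities just gained. A particle that leaves $U$ at a speed of order $1/h$, and is seen in $U$ again after time $2h$ with the opposite velocity, has very probably travelled out along a segment, stopped, and come back. As $h\to0$, such trajectories yield an Abel transform in $x$ and, at the next order, an X-ray transform in $v$ at the turning point. The same asymptotics give Theorem~\ref{thm_lin}. The hypothesis $d\geq2$ is needed only to invert this X-ray transform, and we do not treat $d=1$.

Theorem~\ref{thm_semi} follows from Theorem~\ref{thm_density} by differentiating with respect to the source. This method is due to Isakov \cite{Is} and, in its higher order form, to Kurylev, Lassas and Uhlmann \cite{KLU}. We use a positive solution as an extra factor, as in \cite{KU,LLLS,FKU}.

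\subsection{Organization of the paper}
Section~\ref{sec_prelim} treats the direct problems and a unique continuation property in $x$. Section~\ref{sec_local} contains the local theorem. Theorems~\ref{thm_lin} and~\ref{thm_density} are proved in Section~\ref{sec_global}, and Theorem~\ref{thm_semi} in Section~\ref{sec_semi}. Section~\ref{sec_transform} supplies the injectivity statements used in Section~\ref{sec_global}.

\section{Preliminaries}\label{sec_prelim}

\subsection{The Langevin process and its bridges}
We write $z=(x,v)$. Let $\mathsf B$ be a Brownian motion in $\R^d$ and consider the process
$$dX=V\,dr,\qquad dV=-\gamma V\,dr+\sqrt2\,d\mathsf B.$$
Its transition density from $(s,z_0)$ to $(t,z_1)$ is the Gaussian
$$\Gamma(t,z_1;s,z_0)=c_\sigma\exp\Big(-\tfrac12Q_\sigma(z_1-E_\sigma z_0)\Big),\qquad\sigma=t-s>0.$$
Here $E_\sigma(x,v)=(x+v\int_0^\sigma e^{-\gamma r}dr,\ e^{-\gamma\sigma}v)$, the quadratic form $Q_\sigma$ is given by the inverse covariance matrix, and $c_\sigma$ is the normalizing constant. After the positions are divided by $\sigma^{3/2}$ and the velocities by $\sigma^{1/2}$, the covariance is continuous and positive definite for $\sigma\in[0,T]$. Its limit at $\sigma=0$ is $\left(\begin{smallmatrix}2/3&1\\1&2\end{smallmatrix}\right)\otimes\mathrm{Id}$. Hence
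\begin{equation}\label{Qsize}
Q_\sigma(y,w)\asymp\sigma^{-3}|y|^2+\sigma^{-1}|w|^2,\qquad0<\sigma\leq T.
\end{equation}

Conditioning on $(X,\dot X)=z_0$ at time $s$ and $(X,\dot X)=z_1$ at time $t$ gives a random $C^1$ path, the \emph{bridge}. From now on $\E$ denotes expectation with respect to it. By Gaussian conditioning (see \cite{Bog}), the bridge has the form
$$X=\bar X+\xi.$$
The mean $\bar X$ minimizes $\int_s^t|\ddot X+\gamma\dot X|^2dr$ among paths with these end values, and is therefore the unique solution of
\begin{equation}\label{EL}
\bar X^{(4)}=\gamma^2\ddot{\bar X}
\end{equation}
with these end values. The fluctuation $\xi$ is a centred Gaussian path with Cameron--Martin space $H^2_0((s,t);\R^d)$. Its law does not depend on $z_0,z_1$, and both $\xi$ and $\dot\xi$ vanish at $s$ and $t$. With $N=\sup|\dot\xi|$ we have
\begin{equation}\label{Ntail}
\E\exp\big(cN^2/(t-s)\big)\leq C,
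\end{equation}
where $c,C>0$ depend only on $d$. Indeed, the unconditioned process started at the origin is the sum of $\xi$ and an independent centred path, and its velocity is at most $2\sqrt2\sup_{[s,t]}|\mathsf B-\mathsf B_s|$. So \eqref{Ntail} follows from Jensen's inequality.

\subsection{The direct problems}
For a $C^1$ path $X$ on $[s,t]$, let $\one_\Omega(X)$ be $1$ if the path stays in $\Omega$ and $0$ otherwise. We extend $q$ by zero outside $M$ and put
\begin{align*}
I_q(X)&=\int_s^tq(r,X,\dot X)\,dr,\\
S_F(X)&=\frac12\int_s^tF(r,X)\cdot(d\dot X+\gamma\dot X\,dr)-\frac14\int_s^t|F(r,X)|^2\,dr.
\end{align*}
The integral against $d\dot X$ is defined by integration by parts, as $r\mapsto F(r,X(r))$ is Lipschitz. At interior times the pair $(X,\dot X)$ has a density under the bridge law, so changing $q$ on a null set almost surely leaves $I_q(X)$ unchanged. By the formulas of Girsanov and Feynman--Kac,
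\begin{equation}\label{kernel}
\Gamma_{F,q}(t,z_1;s,z_0)=\Gamma(t,z_1;s,z_0)\,\E\big[\one_\Omega(X)\,e^{S_F(X)-I_q(X)}\big]
\end{equation}
is the density of particles that feel the additional force $F$, are absorbed at the rate $q$, and are removed on reaching $\p\Omega$. In particular $\int\Gamma_{F,q}\,dz_1\leq e^{T\|q\|_\infty}$. By \emph{the solution} of \eqref{lin} we mean
$$u(t,z_1)=\int_0^t\int_{\Omega\times\R^d}\Gamma_{F,q}(t,z_1;s,z_0)f(s,z_0)\,dz_0\,ds.$$
It satisfies the equation in the sense of distributions, by It\^o's formula. See \cite{LRR} for the relation between this definition and the classical boundary value problem in smooth domains.

Thus $G$ has the kernel $\Gamma_{0,0}$. By the Markov property, $GqG$ has the kernel
\begin{equation}\label{linkernel}
\Gamma(t,z_1;s,z_0)\,\E\big[\one_\Omega(X)\,I_q(X)\big].
\end{equation}
We write $P^t=-\p_t-v\cdot\nabla_x-\Delta_v+\gamma v\cdot\nabla_v$ for the transpose of $P$.

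\begin{lemma}\label{lem_G}
The operators $G$ and $G^t$ are bounded on $L^2(M)$ and on $L^\infty(M)$. Moreover, let $\varphi\in C_c^\infty(M)$.
\begin{itemize}
\item[(i)] We have $GP\varphi=\varphi=G^tP^t\varphi$.
\item[(ii)] We have $|G\varphi|\leq Ce^{-|v|}$.
\item[(iii)] If $\varphi\geq0$ and $\varphi(s_0,\cdot)\not\equiv0$, then $G\varphi>0$ on $M\cap\{t>s_0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Boundedness follows from Schur's test, because $0\leq\Gamma_{0,0}\leq\Gamma$, $\int\Gamma\,dz_1=1$ and $\int\Gamma\,dz_0=e^{d\gamma\sigma}$.

It\^o's formula, applied to $\varphi(r,X,V)$ up to the smaller of $T$ and the exit time from $\Omega$, gives $G^tP^t\varphi=\varphi$. Put $\check z=(x,-v)$ and recall the detailed balance relation
$$\Gamma(t,z_1;s,z_0)\,e^{-\gamma|v_0|^2/2}=\Gamma(t,\check z_0;s,\check z_1)\,e^{-\gamma|v_1|^2/2}.$$
It shows that time reversal takes the bridge from $z_0$ to $z_1$ to the bridge from $\check z_1$ to $\check z_0$. Hence $\Gamma_{0,0}$ satisfies the same relation. With $J\varphi(t,z)=e^{-\gamma|v|^2/2}\varphi(T-t,\check z)$, this reads $GJ=JG^t$. A computation gives $PJ=JP^t$, and so $GPJ\varphi=JG^tP^t\varphi=J\varphi$. Since $J$ is a bijection of $C_c^\infty(M)$, this proves (i).

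The function $\int\Gamma\,dx_0$ is a Gaussian density in $v_1-e^{-\gamma\sigma}v_0$, with variance at most $2T$ in each coordinate. Since $v_0$ is bounded on $\supp\varphi$, we get (ii).

As $\Omega$ is connected, any end values $z_0,z_1\in\Omega\times\R^d$ are attained by a smooth path in $\Omega$. This path differs from $\bar X$ by an element of $H^2_0$, so every uniform neighbourhood of it has positive probability. Thus $\Gamma_{0,0}>0$, and (iii) follows.
\end{proof}

By (i) and duality, $PGf=f$ and $P^tG^tf=f$ in $\mathcal D'(M)$ for $f\in L^\infty(M)$. We interpret \eqref{semi} as the equation
\begin{equation}\label{fixed}
u+G\big(a(\cdot,u)\big)=Gf.
\end{equation}
By (H), $a(\cdot,\mu)=\sum_{k\geq2}a^{(k)}\mu^k$ for small $\mu$, with $\|a^{(k)}\|_\infty\leq C^k$. The implicit function theorem in $L^\infty(M)$ then gives, for small $f$, a unique small solution, which depends analytically on $f$.

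The next lemma replaces Holmgren's theorem in the position variables. It is essential that the equation holds for all velocities.

\begin{lemma}\label{lem_ucp}
Let $\mathcal B\subset\Omega$ be an open ball, and let $u\in L^\infty(M_{\mathcal B})$ satisfy $Pu=0$ or $P^tu=0$. If $u=0$ on $M_U$ for a nonempty open set $U\subset\mathcal B$, then $u=0$ on $M_{\mathcal B}$.
\end{lemma}

\begin{proof}
The function $u$ is smooth by \cite{H67}, and it suffices to show that it is real analytic in $x$. Suppose that $Pu=0$, and fix $(t_*,x_*,v_*)\in M_{\mathcal B}$. Take $\chi\in C_c^\infty((0,T)\times\mathcal B)$ equal to $1$ where $|t-t_*|,|x-x_*|<2\epsilon$. Then $g=P(\chi u)=(\p_t\chi+v\cdot\nabla_x\chi)u$ is $O(1+|v|)$, and
\begin{equation}\label{rep}
(\chi u)(t,z_1)=\int_0^t\int_{\R^{2d}}\Gamma(t,z_1;s,z_0)\,g(s,z_0)\,dz_0\,ds.
\end{equation}
To see this, test the equation $P(\chi u)=g$ against the backward solution of $P^tw=\varphi$ in the whole space, with $\varphi\in C_c^\infty$. That solution is smooth and of Schwartz class in $z$.

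Let $(t,z_1)$ be within distance $\epsilon$ of the fixed point, let $(s,z_0)\in\supp g$, and put $(y,w)=z_1-E_\sigma z_0$. If $\sigma<\epsilon$, then
$$\epsilon\leq|x_1-x_0|\leq|y|+C\sigma(1+|w|).$$
Hence $|y|+\sigma|w|\geq c>0$ for small $\sigma$. By \eqref{Qsize}, it follows that $\sigma^{-3}\leq C(1+Q_\sigma(y,w))$ for all $\sigma\in(0,T]$. So for all sufficiently small $\eta\in\R^d$,
$$\operatorname{Re}Q_\sigma(y+i\eta,w)=Q_\sigma(y,w)-Q_\sigma(\eta,0)\geq\tfrac12Q_\sigma(y,w)-1.$$
Replace $x_1$ by $x_1+i\eta$ in \eqref{rep}. The part of the integral with $\sigma\geq\sigma_0$ is continuous in all variables and holomorphic in $x_1+i\eta$. By the last inequality, the remaining part is uniformly $O(\sigma_0)$. Letting $\sigma_0\to0$, we obtain a holomorphic extension of $u(t_*,\cdot,v_*)$ near $x_*$. For $P^t$ the proof is the same, with the two arguments of $\Gamma$ interchanged.
\end{proof}

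\section{Local completeness across noncharacteristic surfaces}\label{sec_local}

In this section $D\subset\R^{1+n}$ is open, with points $y=(t,z)$, and
$$P_+=\p_t-\sum_{j,k=1}^nm_{jk}(y)\p_{z_j}\p_{z_k}+\sum_{j=1}^nm_j(y)\p_{z_j}+m_0(y)$$
is any operator with real analytic coefficients and a symmetric positive semidefinite matrix $(m_{jk})$. We write $P_-$ for its transpose, and $m(y,d\psi)=\sum m_{jk}\,\p_{z_j}\psi\,\p_{z_k}\psi$. Let $G_\pm$ be any bounded operators on $L^2(D)$ such that $G_\pm P_\pm\varphi=\varphi$ for $\varphi\in C_c^\infty(D)$. Fix $q\in L^\infty(D)$ and define the complex bilinear form
$$\K(f,g)=\int_Dq\,(G_+f)(G_-g)\,dy.$$

\begin{definition}
An open set $W\subset D$ is \emph{silent} if $\K(f,g)=0$ for all $f,g\in C_c^\infty(W)$.
\end{definition}

Note that
\begin{equation}\label{Kid}
\K(P_+\varphi_+,P_-\varphi_-)=\int_Dq\,\varphi_+\varphi_-\,dy,\qquad\varphi_\pm\in C_c^\infty(D).
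\end{equation}
In particular, $q$ vanishes on every silent set.

\begin{theorem}\label{thm_loc}
Let $W\subset D$ be silent and let $y_0\in D$. Suppose that $\psi$ is a real smooth function with $\psi(y_0)=0$ and $m(y_0,d\psi)>0$, and that $W$ contains all points near $y_0$ at which $\psi<0$. Then $W\cup\mathcal V$ is silent for some open neighbourhood $\mathcal V$ of $y_0$. In particular, $q=0$ on $\mathcal V$.
\end{theorem}

\subsection{Preliminaries}
We need two uniqueness statements. The first is classical. Its version on the real axis is used in \cite{FKU}.

\begin{lemma}\label{lem_PL}
Let $H\in L^1(\R)$ have compact support, and suppose that
$$\Big|\int_\R e^{-(1+i)\lambda\rho}H(\rho)\,d\rho\Big|\leq Ce^{-\rho_0\lambda},\qquad\lambda\geq1.$$
Then $H=0$ almost everywhere on $(-\infty,\rho_0)$.
\end{lemma}

\begin{proof}
The entire function $\Phi(\tau)=\int_{-\infty}^{\rho_0}e^{\tau(\rho_0-\rho)}H(\rho)\,d\rho$ has exponential type. It is bounded for $\operatorname{Re}\tau\leq0$ and, by the hypothesis, on the ray $\arg\tau=\pi/4$. This ray divides the right half plane into two sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of principle $\Phi$ is bounded, hence constant. As $\Phi(\tau)\to0$ for $\tau\to-\infty$, we get $\Phi=0$, and Fourier inversion finishes the proof.
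\end{proof}

The second is the codimension one case of a theorem of Mazzucchelli, Salo and Tzou \cite[Theorem 1.8]{MST}, which extends a result of Boman and Quinto \cite{BQ}.

\begin{proposition}\label{prop_MST}
Let $\mathcal X\subset\R^\ell$ be open, $\ell\geq2$, and let $\Psi(\mathsf x,\theta)$ be real analytic for $\mathsf x\in\mathcal X$ and $\theta$ near $\theta_0\in\R^{\ell-1}$. Assume that $\mathsf x\mapsto(\Psi,\p_\theta\Psi)$ is an injective immersion of $\mathcal X$ for each such $\theta$. Let $\mathsf x_0\in\mathcal X$, put $\rho_0=\Psi(\mathsf x_0,\theta_0)$, and let $\kappa(\mathsf x,\theta,\rho)$ be real analytic and nowhere zero. Suppose that $\tilde q\in\mathcal E'(\mathcal X)$ vanishes where $\Psi(\cdot,\theta_0)<\rho_0$, and that
$$\int\boldsymbol\delta\big(\rho-\Psi(\mathsf x,\theta)\big)\,\kappa(\mathsf x,\theta,\rho)\,\tilde q(\mathsf x)\,d\mathsf x=0\qquad\text{for }(\theta,\rho)\text{ near }(\theta_0,\rho_0),$$
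where $\boldsymbol\delta$ is the Dirac mass. Then $\tilde q=0$ near $\mathsf x_0$.
\end{proposition}

\subsection{Quasimodes with real phases}
We work under the hypotheses of Theorem~\ref{thm_loc}. Normalize $\psi$ so that $m(y_0,d\psi)=1$. Choose affine coordinates $y=(y_1,y')\in\R\times\R^n$, centred at $y_0$, with $d\psi(0)=dy_1$. The time $t$ is now an affine function of $y$. There is $C_0>0$ such that all points near $0$ with $y_1<-C_0|y|^2$ belong to $W$.

For $\alpha\in\R^n$ near $0$, let $\phi(y,\alpha)$ solve
\begin{equation}\label{eikonal}
m(y,d_y\phi)=1,\qquad\phi(0,y',\alpha)=\alpha\cdot y'+(4C_0+2)|y'|^2,\qquad\p_{y_1}\phi(0,0)=1.
\end{equation}
Since $m(0,\eta_1dy_1)=\eta_1^2$, the equation can be solved for $\p_{y_1}\phi$ near the origin. The Cauchy--Kovalevskaya theorem gives a real solution that is analytic in $(y,\alpha)$.

The function $\phi_0=\phi(\cdot,0)$ equals $y_1(1+O(|y|))+(4C_0+2)|y'|^2$. A small $y\notin W$ satisfies either $y_1\geq0$ or $|y_1|\leq2C_0|y'|^2$. In both cases we find
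\begin{equation}\label{convex}
\phi_0(y)\geq|y|^2\qquad\text{for all small }y\notin W.
\end{equation}

We have $P_\pm e^{\pm\tau^2t}=e^{\pm\tau^2t}(P_\pm+\tau^2)$. By \eqref{eikonal} the terms of order $\tau^2$ cancel after a further conjugation, and
\begin{equation}\label{conj}
P_\pm\big(e^{\pm\tau^2t-\tau\phi}w\big)=e^{\pm\tau^2t-\tau\phi}\,(P_\pm+\tau\mathcal T_\pm)w.
\end{equation}
Here $\mathcal T_\pm$ is the vector field $2\sum m_{jk}\,\p_{z_j}\phi\,\p_{z_k}$ plus a real analytic function of $(y,\alpha)$. At $(y,\alpha)=(0,0)$ this vector field is transversal to $\{y_1=0\}$.

\begin{lemma}\label{lem_amp}
There are real analytic functions $A_\pm(\sigma,y,\alpha)$ near the origin such that
$$\p_\sigma\mathcal T_\pm A_\pm+P_\pm A_\pm=0,\qquad\mathcal T_\pm A_\pm|_{\sigma=0}=0,\qquad A_\pm(0,0,0)=1.$$
\end{lemma}

\begin{proof}
We use majorants as in \cite{Wag}. Conjugate both operators by the solution of $\mathcal T_\pm w=0$ with $w=1$ on $\{y_1=0\}$. Then straighten the vector field by an analytic change of the variables $y$ depending on $\alpha$. This reduces the problem to the case where $\mathcal T_\pm=\p_{y_1}$ and $P_\pm$ is replaced by a second order operator $L$ with coefficients analytic in $(y,\alpha)$. The series
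$$A=\sum_{k\geq0}w_k\frac{\sigma^k}{k!},\qquad w_0=1,\quad w_{k+1}=-\int_0^{y_1}Lw_k\,dy_1,$$
solves the reduced problem formally.

Write $\ll$ for majorization of Taylor series at the origin, and let $S$ be the sum of all components of $y$ and $\alpha$. Choose $R\in(0,1]$ so that the coefficients of $L$ are $\ll C/(2R-S)$. The functions $\mu_k=k!\,(R-S)^{-k-1}$ satisfy
$$\p_{y_j}\mu_k=\mu_{k+1},\qquad1\ll\mu_k\ll\mu_{k+1},\qquad\frac{\mu_k}{2R-S}\ll\frac{\mu_k}R,\qquad\int_0^{y_1}\mu_{k+2}\,dy_1\ll\mu_{k+1}.$$
The third relation follows from $\frac1{(2R-S)(R-S)}=\frac1R\big(\frac1{R-S}-\frac1{2R-S}\big)$. By induction, $w_k\ll C_1^k\mu_k$ with $C_1$ independent of $k$. Hence the series converges near the origin.
\end{proof}

Fix $r\in(0,1)$ so small that $\{|y|\leq r\}\subset D$ and \eqref{convex} holds there. We also require that $\phi$ and $A_\pm$ be analytic, with $\p_{y_1}\phi>0$, near the set $\{|\sigma|,|y|,|\alpha|\leq r\}$. For $\tau=(1+i)\lambda$ with $\lambda\geq1$, define
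\begin{equation}\label{quasi}
\mathcal U_\pm(y)=e^{\pm\tau^2t}\int_0^re^{-\tau(\phi(y,\alpha)+\sigma)}A_\pm(\sigma,y,\alpha)\,d\sigma.
\end{equation}
Observe that $|e^{\pm\tau^2t}|=1$. By \eqref{conj}, Lemma~\ref{lem_amp} and an integration by parts in $\sigma$,
\begin{equation}\label{quasierr}
P_\pm\mathcal U_\pm=-e^{\pm\tau^2t-\tau(\phi+r)}\,\mathcal T_\pm A_\pm|_{\sigma=r}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm_loc}}
Put $\delta=r^2/64$. From now on $\alpha$ is so small that $|\phi-\phi_0|\leq\delta$ for $|y|\leq r$. Let $\chi\in C_c^\infty(\{|y|<r\})$ be equal to $1$ for $|y|\leq r/2$.

\begin{lemma}\label{lem_small}
For $\lambda\geq1$ we have $\big|\int q\,\chi^2\,\mathcal U_+\mathcal U_-\,dy\big|\leq Ce^{-3\delta\lambda}$.
\end{lemma}

\begin{proof}
Choose $\vartheta_1\in C^\infty(\R)$ equal to $0$ on $(-\infty,-2\delta]$ and to $1$ on $[-\delta,\infty)$. Choose $\vartheta_2\in C^\infty(\R)$ equal to $1$ on $(-\infty,8\delta]$ and to $0$ on $[12\delta,\infty)$. Let $\chi_1=\chi\,\vartheta_1(\phi_0)$. Then $\phi\geq-3\delta$ on $\supp\chi_1$. Also $q\chi_1=q\chi$, by \eqref{convex} and the vanishing of $q$ on $W$. We split
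$$P_\pm(\chi_1\mathcal U_\pm)=f_\pm+g_\pm,\qquad f_\pm=\vartheta_2(\phi_0)\,[P_\pm,\chi_1]\,\mathcal U_\pm.$$

We claim that $f_\pm\in C_c^\infty(W)$. A point of $\supp f_\pm$ outside $W$ would satisfy $|y|^2\leq\phi_0(y)\leq12\delta<r^2/4$. But $\chi_1=1$ near such a point, so the commutator vanishes there. This proves the claim.

The term $g_\pm$ is the sum of $\chi_1P_\pm\mathcal U_\pm$ and of a commutator term supported where $\phi\geq7\delta$. By \eqref{quasi} and \eqref{quasierr},
$$\|f_\pm\|_{L^2}\leq C\lambda e^{3\delta\lambda},\qquad\|g_\pm\|_{L^2}\leq C\lambda e^{-7\delta\lambda}.$$
Since $W$ is silent, $\K(f_+,f_-)=0$. Therefore \eqref{Kid} gives
$$\int q\,\chi^2\,\mathcal U_+\mathcal U_-\,dy=\K(f_+,g_-)+\K(g_+,f_-)+\K(g_+,g_-)=O(\lambda^2e^{-4\delta\lambda}).\qedhere$$
\end{proof}

\begin{lemma}\label{lem_qzero}
The function $q$ vanishes near $y_0$.
\end{lemma}

\begin{proof}
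Let $\mathcal A(\sigma,y,\alpha)$ be the convolution in $\sigma$ of $\one_{[0,r]}A_+$ and $\one_{[0,r]}A_-$. It is Lipschitz and is supported in $0\leq\sigma\leq2r$. For $0<\sigma<r$ its $\sigma$-derivative is
$$B(\sigma,y,\alpha)=\p_\sigma\int_0^\sigma A_+(\sigma',y,\alpha)\,A_-(\sigma-\sigma',y,\alpha)\,d\sigma'.$$
This formula defines a real analytic function in a full neighbourhood of the origin, and $B(0,0,0)=1$. By \eqref{quasi}, the integral in Lemma~\ref{lem_small} equals
$$\int_\R e^{-\tau\rho}H_\alpha(\rho)\,d\rho,\qquad H_\alpha(\rho)=\int q\,\chi^2\,\mathcal A(\rho-2\phi,y,\alpha)\,dy.$$
The function $H_\alpha$ is continuous and compactly supported, so Lemma~\ref{lem_PL} gives $H_\alpha(\rho)=0$ for $\rho<3\delta$. For these $\rho$ we have $\rho-2\phi<5\delta<r$ on $\supp(q\chi)$. The level sets of $\phi$ have measure zero, so we may differentiate in $\rho$ and obtain
\begin{equation}\label{caps}
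\int_{\{2\phi<\rho\}}q\,\chi^2\,B(\rho-2\phi,y,\alpha)\,dy=0,\qquad\rho<3\delta.
\end{equation}

We now view \eqref{caps} as an integral over a hypersurface by adding one variable and one parameter. Let $\mathsf x=(y,s)\in\R^{n+2}$, $\theta=(\alpha,\beta)\in\R^{n+1}$ and $\theta_0=(0,1)$, and put
$$\Psi(\mathsf x,\theta)=2\phi(y,\alpha)+\beta s,\qquad\kappa(\mathsf x,\theta,\rho)=B(\rho-2\phi(y,\alpha),y,\alpha).$$
At $\mathsf x=0$ and $\theta=\theta_0$, \eqref{eikonal} gives
$$d\Psi=2\,dy_1+ds,\qquad d\,\p_\alpha\Psi\equiv2\,dy'\pmod{dy_1},\qquad d\,\p_\beta\Psi=ds.$$
These differentials are independent. So there is a neighbourhood $\mathcal X$ of $\mathsf x_0=0$ on which $\Psi$ and $\kappa$ satisfy the hypotheses of Proposition~\ref{prop_MST}, with $\rho_0=0$.

Choose $\epsilon\in(0,r/2)$ such that $\{|y|\leq\epsilon\}\times[0,\epsilon]\subset\mathcal X$. Let $\tilde q(y,s)=q(y)$ on this set and $\tilde q=0$ elsewhere. By \eqref{convex}, $\tilde q$ vanishes where $\Psi(\cdot,\theta_0)<0$. On the support of the integrand in \eqref{caps}, both $2|y|^2$ and $\rho-2\phi$ are at most $|\rho|+C|\alpha|$. Hence, for $(\theta,\rho)$ close to $(\theta_0,0)$, none of the cutoffs has any effect, and integration in $s$ gives
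$$\int\boldsymbol\delta(\rho-\Psi)\,\kappa\,\tilde q\,dy\,ds=\frac1\beta\int_{\{2\phi<\rho\}}q\,\chi^2\,B(\rho-2\phi,y,\alpha)\,dy=0.$$
Proposition~\ref{prop_MST} shows that $\tilde q=0$ near the origin, and the lemma follows.
\end{proof}

It remains to enlarge the silent set. Let $\mathcal V_0$ be a neighbourhood of $y_0$ on which $q=0$ and such that $\mathcal V_0\cap\{\psi<0\}\subset W$. By Holmgren's theorem \cite[Theorem 5.3.1]{H63}, there is an open neighbourhood $\mathcal V$ of $y_0$ with the following property: every distribution on $\mathcal V_0$ that is annihilated by $P_+$ or by $P_-$, and vanishes where $\psi<0$, also vanishes on $\mathcal V$.

For $f,g\in C_c^\infty(D)$, the distributions $\K(f,\cdot)$ and $\K(\cdot,g)$ satisfy
$$P_+\K(f,\cdot)=q\,G_+f,\qquad P_-\K(\cdot,g)=q\,G_-g,$$
and the right sides vanish on $\mathcal V_0$. If $f\in C_c^\infty(W)$, then $\K(f,\cdot)$ vanishes on $W$, and hence on $W\cup\mathcal V$. Consequently, if $g\in C_c^\infty(W\cup\mathcal V)$, then $\K(\cdot,g)$ vanishes on $W$, and hence on $W\cup\mathcal V$. This proves Theorem~\ref{thm_loc}.\qed

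\section{Proofs of Theorem~\ref{thm_lin} and Theorem~\ref{thm_density}}\label{sec_global}

We first describe the trajectories used in both proofs. Fix a nonempty open set $U\subset\Omega$. Let $\mathcal P$ be the open set of parameters $(t,x,v,b_2,b_3)\in(0,T)\times\R^{4d}$ for which $3|b_3|<|b_2|$ and the curve
$$Y(r)=x+r^2b_2+r^3b_3,\qquad-1\leq r\leq1,$$
lies in $U^*$ and has both ends in $U$. Note that
\begin{equation}\label{segments}
(t,x,v,x_0-x,0)\in\mathcal P\qquad\text{whenever }x_0\in U,\ x\neq x_0\text{ and }[x_0,x]\subset\Omega.
\end{equation}
Let $e_2(\rho)=\gamma^{-2}(\cosh\gamma\rho-1)$ and $e_3(\rho)=\gamma^{-3}(\sinh\gamma\rho-\gamma\rho)$, understood as $\rho^2/2$ and $\rho^3/6$ when $\gamma=0$. Given a point of $\mathcal P$ and a small $h>0$, we consider the bridge on $[t-h,t+h]$ with mean
\begin{equation}\label{mean}
\bar X(t+\rho)=x+\rho v+\frac{e_2(\rho)}{e_2(h)}\,b_2+\frac{e_3(\rho)}{e_3(h)}\,b_3,\qquad|\rho|\leq h.
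\end{equation}
This is the general solution of \eqref{EL}. So for fixed $h$ the end values $(z_0,z_1)$ are an invertible linear function of $(x,v,b_2,b_3)$.

All estimates below are for small $h$ and are uniform on compact subsets of $\mathcal P$. As $h\to0$, the curve $r\mapsto\bar X(t+hr)$ tends to $Y$ in $C^2([-1,1])$. Furthermore,
\begin{equation}\label{speed}
\dot{\bar X}(t+\rho)=v+\frac{2\rho}{h^2}\big(1+O(h^2)\big)b_2+\frac{3\rho^2}{h^3}\big(1+O(h^2)\big)b_3.
\end{equation}

We say that a statement holds \emph{for fast bridges} if there is a sequence $h\to0$ such that, on each compact subset of $\mathcal P$, it holds almost everywhere for all sufficiently small $h$ in the sequence. By Fubini's theorem, an identity between kernels that is valid almost everywhere on $M_U\times M_U$ holds for fast bridges.

\begin{lemma}\label{lem_weight}
Let $F$ be bounded and Lipschitz, and put $\Theta_F=\one_\Omega(X)\,e^{S_F(X)-S_F(\bar X)}$. On the event $\mathcal E_h=\{N\leq h^{1/4}\}$ the path $X$ stays in $U^*$ and $\Theta_F=1+O(h^{1/4})$. Moreover,
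$$\E\big[(1+\Theta_F)\one_{\mathcal E_h^c}\big]=O(h^3),\qquad\lim_{h\to0}h\,S_F(\bar X)=\frac12\int_{-1}^1F(t,Y(r))\cdot Y''(r)\,dr.$$
\end{lemma}

\begin{proof}
We have $|\xi|\leq hN$, $|\dot{\bar X}|\leq C/h$ and $|\ddot{\bar X}|\leq C/h^2$. In particular $X$ stays in $U^*$ on $\mathcal E_h$. Since $\dot\xi$ vanishes at both ends,
$$\int F(r,X)\cdot d\dot X=\int F(r,X)\cdot\ddot{\bar X}\,dr-\int\dot\xi\cdot\frac d{dr}F(r,X)\,dr.$$
Replacing $F(r,X)$ by $F(r,\bar X)$ in the first term on the right changes it by $O(N)$. The second term is $O(N+hN^2)$. The other two terms of $S_F$ change by $O(hN)$ when $X$ is replaced by $\bar X$. Thus
$$|S_F(X)-S_F(\bar X)|\leq C(N+hN^2).$$
This gives the estimate on $\mathcal E_h$. Together with \eqref{Ntail} it gives $\E\,\Theta_F^2\leq C$. By \eqref{Ntail} the event $\mathcal E_h^c$ has probability at most $Ce^{-c/\sqrt h}$, so the next estimate follows from the Cauchy--Schwarz inequality. Finally, $S_F(\bar X)=\frac12\int F(r,\bar X)\cdot\ddot{\bar X}\,dr+O(1)$, and the limit follows by rescaling time.
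\end{proof}

In both proofs we shall arrive at the inequality
\begin{equation}\label{key}
|\E\,I_q(X)|\leq Ch^{1/4}\,\E|I_q(X)|+Ch^3\qquad\text{for fast bridges}.
\end{equation}
For $q\in\mathcal Q$ it forces $q=0$ on $M_{U^*}$, by Proposition~\ref{prop_transform} below.

\begin{proof}[Proof of Theorem~\ref{thm_lin}]
The kernels \eqref{kernel} of the two problems agree almost everywhere on $M_U\times M_U$. Hence, for fast bridges,
\begin{equation}\label{equal}
e^{S_{F_1}(\bar X)}\,\E\big[\Theta_{F_1}e^{-I_{q_1}(X)}\big]=e^{S_{F_2}(\bar X)}\,\E\big[\Theta_{F_2}e^{-I_{q_2}(X)}\big].
\end{equation}
Since $I_{q_j}=O(h)$, both expectations tend to $1$ by Lemma~\ref{lem_weight}. We take logarithms, multiply by $h$ and let $h\to0$. With $F=F_1-F_2$, this gives
$$\int_{-1}^1F(t,Y(r))\cdot Y''(r)\,dr=0$$
almost everywhere in $\mathcal P$, and then everywhere by continuity. For the parameters \eqref{segments} the identity reads
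$$\int_0^1(x-x_0)\cdot F\big(t,x+r^2(x_0-x)\big)\,dr=0.$$
Apply Lemma~\ref{lem_Abel} to the function $y\mapsto\frac{y-x_0}{|y-x_0|}\cdot F(t,y)$. We find that $(x-x_0)\cdot F(t,x)=0$ whenever $x_0\in U$ and $[x_0,x]\subset\Omega$. For a given $x\in U^*$ these points $x_0$ form a nonempty open set. Therefore $F_1=F_2$ on $(0,T)\times U^*$.

It follows that $S_{F_1}(\bar X)=S_{F_2}(\bar X)$, and that $\Theta_{F_1}=\Theta_{F_2}$ on $\mathcal E_h$. Put $q=q_1-q_2$. By the mean value theorem, $e^{-I_{q_2}}-e^{-I_{q_1}}=(1+O(h))I_q$. So \eqref{equal} and Lemma~\ref{lem_weight} yield
$$\E\big[\one_{\mathcal E_h}\big(1+O(h^{1/4})\big)I_q(X)\big]=O(h^3).$$
This implies \eqref{key}, and Proposition~\ref{prop_transform} gives $q_1=q_2$ on $M_{U^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_density}]
By Lemma~\ref{lem_G}, Section~\ref{sec_local} applies with $D=M$, $P_+=P$, $G_+=G$ and $G_-=G^t$. In this case $m(y,d\psi)=|\nabla_v\psi|^2$. After shrinking $\omega$ we may assume that $\omega=U_0\times V_0$, and the hypothesis says that $W_0=(0,T)\times\omega$ is silent. The union of a chain of silent sets is silent, because test functions have compact support. So Zorn's lemma provides a maximal silent set $W\supset W_0$.

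We first show that $M_{U_0}\subset W$. Fix $(t_0,x_0,v_0)\in W_0$, and take $\epsilon>0$ such that the closed ball of radius $\epsilon$ about this point lies in $W_0$. For $R\geq1$ let
$$\psi_R=|t-t_0|^2+|x-x_0|^2+R^{-2}|v-v_0|^2-\epsilon^2.$$
The ellipsoids $\{\psi_R\leq0\}$ are compact subsets of $M$ that increase with $R$, and the first one lies in $W_0$. Suppose that one of them is not contained in $W$. By compactness there is a smallest such $R$, and $R>1$. Then $\{\psi_R<0\}\subset W$, and there is a point $y_0\notin W$ with $\psi_R(y_0)=0$. At $y_0$ we have $v\neq v_0$, since otherwise $y_0$ would lie in the first ellipsoid. Hence $\nabla_v\psi_R(y_0)\neq0$, and Theorem~\ref{thm_loc} contradicts the maximality of $W$. So $W$ contains all the ellipsoids, and in particular $\{(t_0,x_0)\}\times\R^d$. Thus $M_{U_0}$ is silent.

Next, let $U\supset U_0$ be maximal among the open subsets of $\Omega$ for which $M_U$ is silent. By \eqref{linkernel}, $\E[\one_\Omega(X)I_q(X)]=0$ for fast bridges. Lemma~\ref{lem_weight} then gives \eqref{key}, and so $q=0$ on $M_{U^*}$.

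Let $\mathcal B\subset\Omega$ be any open ball that meets $U$. Then $\mathcal B\subset U^*$. For $f\in C_c^\infty(M_U)$, the bounded function $u=GqGf$ vanishes on $M_U$ and satisfies $Pu=qGf=0$ on $M_{\mathcal B}$. By Lemma~\ref{lem_ucp} it vanishes on $M_{U\cup\mathcal B}$. Consequently, for $g\in C_c^\infty(M_{U\cup\mathcal B})$, the bounded function $G^tqG^tg$ vanishes on $M_U$. It is annihilated by $P^t$ on $M_{\mathcal B}$, so it too vanishes on $M_{U\cup\mathcal B}$. Thus $M_{U\cup\mathcal B}$ is silent, and $\mathcal B\subset U$ by maximality.

We conclude that $U$ is both open and closed in $\Omega$. Hence $U=\Omega$, and $q=0$ on $M$.
\end{proof}

\section{Proof of Theorem~\ref{thm_semi}}\label{sec_semi}

Write $a_j(\cdot,\mu)=\sum_{k\geq2}a_j^{(k)}\mu^k$ for small $\mu$. By analyticity it is enough to prove that $a_1^{(k)}=a_2^{(k)}$ for all $k$. Let $k\geq2$, and assume that the coefficients of order less than $k$ agree. Put $b=a_1^{(k)}-a_2^{(k)}$.

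Let $f\in C_c^\infty((0,T)\times\omega)$ be real, and let $u_j$ solve \eqref{fixed} with $a=a_j$ and source $\varepsilon f$. Then $u_j=\varepsilon Gf+O(\varepsilon^2)$ in $L^\infty(M)$, and
$$u_1-u_2=-G\big(a_1(\cdot,u_1)-a_1(\cdot,u_2)\big)-G\big(a_1(\cdot,u_2)-a_2(\cdot,u_2)\big).$$
The first term on the right has norm $O(\varepsilon)\|u_1-u_2\|_\infty$. By the induction hypothesis, we obtain
$$u_1-u_2=-\varepsilon^k\,G\big(b\,(Gf)^k\big)+O(\varepsilon^{k+1}).$$
Since $\mathcal N^\omega_{a_1}=\mathcal N^\omega_{a_2}$, the function $G(b\,(Gf)^k)$ vanishes on $(0,T)\times\omega$. We replace $f$ by $f_0+sf$ and differentiate at $s=0$. This gives
$$\int_Mb\,(Gf_0)^{k-1}\,(Gf)\,(G^tg)\,dt\,dx\,dv=0\qquad\text{for all }f_0,f,g\in C_c^\infty((0,T)\times\omega).$$

By Lemma~\ref{lem_G}(ii), the function $q=b\,(Gf_0)^{k-1}$ belongs to $\mathcal Q$, although $b$ is only bounded. Theorem~\ref{thm_density} shows that $q=0$. Given $s_0\in(0,T)$, choose $f_0\geq0$ with $f_0(s_0,\cdot)\not\equiv0$. By Lemma~\ref{lem_G}(iii), $b=0$ on $M\cap\{t>s_0\}$. Letting $s_0\to0$ completes the induction and the proof.\qed

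\section{Injectivity of integration along fast bridges}\label{sec_transform}

We keep the notation of Section~\ref{sec_global} and prove the two statements that were used there.

\begin{proposition}\label{prop_transform}
Let $d\geq2$. If $q\in\mathcal Q$ satisfies \eqref{key}, then $q=0$ on $M_{U^*}$.
\end{proposition}

For $x_0\in\Omega$, let $\Omega(x_0)$ be the open set of points $x$ with $[x_0,x]\subset\Omega$.

\begin{lemma}\label{lem_Abel}
Let $w\in L^\infty(\Omega(x_0))$. If $\int_0^1w(x+r^2(x_0-x))\,dr=0$ for almost every $x\in\Omega(x_0)$, then $w=0$.
\end{lemma}

\begin{proof}
Write $x=x_0+R\theta$ with $|\theta|=1$, and substitute $\rho=R(1-r^2)$. For almost every $\theta$ we get
$$\int_0^R\frac{w(x_0+\rho\theta)}{\sqrt{R-\rho}}\,d\rho=0$$
for almost every admissible $R$. Multiply by $(R'-R)^{-1/2}$ and integrate over $0<R<R'$. This gives $\pi\int_0^{R'}w(x_0+\rho\theta)\,d\rho=0$ for all admissible $R'$, so $w=0$.
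\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_transform}]
Write $q=q_\infty+q_0$ as in \eqref{classQ}, with both terms extended by zero. We choose Borel representatives that satisfy their bounds everywhere. Since $3|b_3|<|b_2|$, formula \eqref{speed} gives
$$|\dot X(t+\rho)|\geq c|\rho|/h^2-|v|-N.$$
By \eqref{Ntail}, it follows that
\begin{equation}\label{dom}
\E\big|q_0\big(t+\rho,X(t+\rho),\dot X(t+\rho)\big)\big|\leq Ce^{-c|\rho|/h^2},\qquad\E|I_{q_0}(X)|\leq Ch^2.
\end{equation}

The law of $\xi(t+\cdot)$ depends only on $h$, so we may use one copy of this path for all parameters in $\mathcal P$. For fixed $\rho,b_2,b_3$ and a fixed realization of the path, \eqref{mean} shows that
\begin{equation}\label{affine}
(t,x,v)\mapsto\big(t+\rho,X(t+\rho),\dot X(t+\rho)\big)
\end{equation}
is a volume preserving affine map. If a sequence of such maps converges, then their compositions with a fixed bounded measurable function converge in $L^1_{\rm loc}$. We use this fact twice.

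First take $\rho=hr$ with $r\in[-1,1]$ fixed. On $\mathcal E_h$, the first two components of \eqref{affine} form a translation of $(t,x)$ for each $v$, and they converge to $(t,Y(r))$. By \eqref{dom} and dominated convergence,
$$h^{-1}\,\E\,I_q(X)\longrightarrow\int_{-1}^1q_\infty(t,x+r^2b_2+r^3b_3)\,dr\qquad\text{in }L^1_{\rm loc}(\mathcal P).$$
Since $|I_q|\leq Ch$, inequality \eqref{key} shows that the limit is zero. The limit depends continuously on $b_3$ as a locally integrable function of $(t,x,b_2)$. So it also vanishes almost everywhere on the slice $b_3=0$ of $\mathcal P$. By \eqref{segments} and Lemma~\ref{lem_Abel}, we have $q_\infty(t,\cdot)=0$ on $\Omega(x_0)$ for almost every $(t,x_0)\in(0,T)\times U$. As $x_0$ runs over any dense subset of $U$, the sets $\Omega(x_0)$ cover $U^*$. Hence $q_\infty=0$ on $(0,T)\times U^*$.

It follows that $I_{q_\infty}(X)=0$ almost surely on $\mathcal E_h$, and so $\E|I_{q_\infty}(X)|=O(h^3)$. Now \eqref{key} and \eqref{dom} give $\E\,I_{q_0}(X)=o(h^2)$ for fast bridges. This time take $\rho=h^2\sigma$ with $\sigma\in\R$ fixed. By \eqref{mean} and \eqref{speed}, on $\mathcal E_h$ the map \eqref{affine} converges to $(t,x,v)\mapsto(t,x,v+2\sigma b_2)$. The first bound in \eqref{dom} justifies dominated convergence in $\sigma$, and we obtain
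$$h^{-2}\,\E\,I_{q_0}(X)\longrightarrow\int_\R q_0(t,x,v+2\sigma b_2)\,d\sigma\qquad\text{in }L^1_{\rm loc}(\mathcal P).$$
These line integrals therefore vanish almost everywhere in $\mathcal P$.

For $x\in U^*$, let $\mathcal D_x$ be the nonempty open set of vectors $b_2\neq0$ such that $x+b_2\in U$ and $[x,x+b_2]\subset\Omega$. The definition of $\mathcal P$ places no restriction on $v$. So for almost every $(t,x)\in(0,T)\times U^*$ and almost every $b_2\in\mathcal D_x$, the function $q_0(t,x,\cdot)$ integrates to zero over almost every line parallel to $b_2$. Its Fourier transform in $v$ then vanishes on the hyperplane $b_2^\perp$. By continuity this holds for all $b_2\in\mathcal D_x$.

Since $d\geq2$, the union of these hyperplanes has nonempty interior. The Fourier transform is real analytic, because $q_0$ decays exponentially in $v$. It therefore vanishes identically, and $q_0=0$ on $M_{U^*}$.
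\end{proof}

\end{document}
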